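\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BE}{{\mathbb{E}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\pt}{{\mathsf{p}}}
\newcommand{\Fp}{{\mathfrak{p}}}
\newcommand{\Fz}{{\mathfrak{z}}}
\newcommand{\hodge}{{\BE^{\vee}(1)}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\sC}{\mathsf{C}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[$\text{K3}\times\p^1$ and the WDVV equation]{Relative invariants of $\text{K3}\times\p^1$ \\ and the WDVV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a K3 surface. Oberdieck evaluated a family of relative Gromov-Witten invariants of $S\times\p^1$, of arbitrary degree over $\p^1$, as quasi-Jacobi forms. He also matched the relative theory in degrees $1$ and $2$ with the genus $0$ theory of the Hilbert scheme of points of $S$. We give a short proof of both results. The key generating series is obtained from the Katz-Klemm-Vafa formula by solving one linear equation. No genus bound, modularity argument or computer calculation is needed.
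\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
\subsection{Overview}
Let $S$ be a nonsingular projective K3 surface, and write $S_z$ for the fiber of $S\times\p^1$ over $z\in\p^1$. We study the reduced Gromov-Witten theory of
\[ (S\times\p^1)\,/\,\{S_0,S_1,S_\infty\} \]
in classes $(\beta,d)$, where $\beta\in H_2(S,\BZ)$ is primitive and $d\geq1$ is the degree over $\p^1$. In \cite{O} Oberdieck expressed a family of these invariants through two quasi-Jacobi forms $\Theta^2$ and $\bG$, and solved the theory completely for $d\leq2$.

The hard step in \cite{O} is to identify $\bG$. The relevant series is shown there to have quasi-modular coefficients and, by the GW/Pairs correspondence, to be rational in $e^{iu}$. Its Fourier coefficients are constrained using a theorem of Ciliberto and Knutsen \cite{CK} and the stable pairs theory of $S$ times an elliptic curve. A uniqueness theorem for formal series then reduces the problem to a calculation in genus at most $2$.

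We replace this argument by the equation
\begin{equation}\label{key}
20\,W=2\,(D_q-\partial_u^2)\,U+4\,V,\qquad D_q=q\frac{d}{dq},
\end{equation}
between three series of degree $2$ invariants. The series $U$ and $W$ follow from the Katz-Klemm-Vafa formula, and $V$ is the unknown. Equation \eqref{key} comes from the WDVV and divisor equations together with a relation in $H^4(\Hilb^2(S))$. Its proof also shows that $U$ and $V$ determine the whole degree $2$ theory.

\subsection{Relative invariants}
\subsubsection{Definition}
A weighted partition $\mu$ of size $d$ is a multiset of $l(\mu)$ pairs $(\mu_j,\gamma_j)$, where the $\mu_j$ are positive integers with sum $d$ and the weights $\gamma_j$ are taken from a homogeneous basis of $H^*(S)$. Let $\pt\in H^4(S)$ and $\omega\in H^2(\p^1)$ be the point classes. For weighted partitions $\mu^1,\dots,\mu^k$ and a product of descendents $I=\prod_j\tau_{k_j}(\alpha_j\omega)$ with $\alpha_j\in H^*(S)$, let
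\[ \langle\mu^1,\dots,\mu^k\,|\,I\rangle^\bullet_{g,(\beta,d)} \]
be the genus $g$ invariant of $S\times\p^1$ relative to $k$ fibers. It is the integral over the moduli space with ordered relative markings, divided by $\prod_j|\Aut(\mu^j)|$. Domains may be disconnected, but no connected component is contracted. The virtual class is the reduced one for $\beta\neq0$ and the ordinary one for $\beta=0$.

\subsubsection{Evaluations}
Let $S$ be elliptically fibered with a section $B$ and fiber class $F$, and put $\beta_h=B+hF$. For $d=m+n$ set
\[ \mu_{m,n}=\{(1,\pt)^m(1,F)^n\},\quad \nu_{m,n}=\{(1,1)^m(1,F)^n\},\quad D(F)=\{(1,F)(1,1)^{d-1}\}, \]
\[ \mathsf N_{g,h}(m,n)=\langle\mu_{m,n},\nu_{m,n},D(F)\rangle^\bullet_{g,(\beta_h,d)}. \]
We need the discriminant $\Delta=q\prod_{r\geq1}(1-q^r)^{24}$, the Eisenstein series
\[ C_{2k}=-\frac{B_{2k}}{2k\,(2k)!}+\frac{2}{(2k)!}\sum_{r\geq1}\sum_{e|r}e^{2k-1}q^r, \]
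where $B_{2k}$ are the Bernoulli numbers, and the theta function
\[ \Theta=u\exp\Big(\sum_{k\geq1}(-1)^{k-1}C_{2k}u^{2k}\Big)
=2\sin(u/2)\prod_{r\geq1}\frac{(1-e^{iu}q^r)(1-e^{-iu}q^r)}{(1-q^r)^2}. \]
The Weierstrass function is $\wp=\partial_u^2\log\Theta-2C_2$, and we put
\[ \bG=-\Theta^2(\wp+2C_2)=(\partial_u\Theta)^2-\Theta\,\partial_u^2\Theta. \]

\begin{thm}[{\cite[Theorem 2]{O}}]\label{thm_eval}
If $m\geq0$ and $n>0$, then
\[ \sum_{g\in\BZ}\sum_{h\geq0}\mathsf N_{g,h}(m,n)\,u^{2(g+m+n-1)}q^{h-1}
=\frac{1}{m!\,(n!)^2}\,\frac{\bG^m\,\Theta^{2n}}{\Theta^2\Delta}. \]
For $n=0$ the left hand side is zero.
\end{thm}

\subsection{The Hilbert scheme}
Using the Nakajima operators \cite{Nak}, we identify a weighted partition $\mu$ with the class
\[ \frac{1}{\Fz(\mu)}\prod_j\Fp_{-\mu_j}(\gamma_j)\,v_\varnothing\in H^*(\Hilb^d(S)),\qquad \Fz(\mu)=|\Aut(\mu)|\prod_j\mu_j. \]
Curve classes on $\Hilb^d(S)$ have the form $\beta+kA$, where $A$ is the class of an exceptional curve of the Hilbert-Chow morphism. For $d=1$ only $k=0$ occurs. The following correspondence was conjectured for all $d$ by Oberdieck and Pandharipande \cite{K3xE}.

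\begin{thm}[{\cite[Theorem 3]{O}}]\label{thm_corr}
Let $\beta$ be a primitive curve class on a K3 surface $S$, and let $\mu,\nu,\rho$ be weighted partitions of size $d\in\{1,2\}$. The reduced genus $0$ invariants of $\Hilb^d(S)$ satisfy\footnote{The series on the right is the disconnected one, as in \cite[Section 5]{O}.}
\[ (-1)^d\sum_{k\in\BZ}\langle\mu,\nu,\rho\rangle^{\Hilb^d(S)}_{0,\beta+kA}\,y^k
=(-iu)^{l(\mu)+l(\nu)+l(\rho)-d}\sum_{g\in\BZ}\langle\mu,\nu,\rho\rangle^\bullet_{g,(\beta,d)}\,u^{2g-2} \]
after the substitution $y=-e^{iu}$.
\end{thm}

\subsection{Earlier work}
We assume no result of \cite{O}, but our framework comes from that paper. The factorization in Section~\ref{sec_fact} follows \cite{O}, which builds on Maulik, Pandharipande and Thomas \cite{MPT}. The WDVV and divisor relations of Section~\ref{sec_rel} are \cite[Propositions 5 and 6]{O}, and the rubber argument behind the divisor relation goes back to \cite{MP,M}. The value of $W$ is \cite[Lemma 6]{O}, where it serves as one of five initial conditions. On the Hilbert scheme side, the WDVV equation was used to solve the theory of $\Hilb^2(S)$ in \cite{HilbK3}, and that solution is written in terms of two series in \cite{OSY,COT}.

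What is new here is the use made of the relations. In degree $1$ the divisor relation alone shows that only genus $0$ contributes. In degree $2$ the relations leave just two series free, so that the easy series $W$ determines the hard series $V$.

The correspondence of Theorem~\ref{thm_corr} is now known for all $d$, by Nesterov's quasimap wall-crossing \cite{Nes} combined with Oberdieck's GW/Pairs correspondence \cite{Marked}. We use neither.

Besides the standard formulas of the reduced theory recalled in Section~\ref{sec_tools}, the proof of Theorem~\ref{thm_eval} quotes one calculation on $S$: the Katz-Klemm-Vafa formula \eqref{KKV}, with at most one point insertion. Theorem~\ref{thm_corr} also needs the two evaluations \eqref{hilb_input} on $\Hilb^2(S)$. The proofs in \cite{O} rely on these inputs too.

\subsection{Plan of the paper}
Section~\ref{sec_br} fixes the notation and treats the class $\beta=0$. Section~\ref{sec_fact} reduces Theorem~\ref{thm_eval} to two unknown series. Section~\ref{sec_rel} derives the relations and solves them in degree $2$. In Section~\ref{sec_calc} we find the two series and prove both theorems.

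\section{The brackets}\label{sec_br}
From now on $S$ is elliptic as above. Cohomology has complex coefficients, and $\deg$ is half the real degree.

\subsection{Classes on the Hilbert scheme}
We recall some standard facts, see \cite{Nak}. Let $\eta^\vee$ be obtained from a weighted partition $\eta$ by replacing its weights with the dual basis vectors. The basis of $H^*(\Hilb^d(S))$ Poincar\'e dual to $\{\eta\}$ is
\begin{equation}\label{dual} \eta^*=(-1)^{d-l(\eta)}\Fz(\eta)\,\eta^\vee. \end{equation}
Write $[\gamma_1,\dots,\gamma_d]=\prod_j\Fp_{-1}(\gamma_j)v_\varnothing$. These classes multiply like the tensors $\sum_\sigma\gamma_{\sigma(1)}\otimes\dots\otimes\gamma_{\sigma(d)}$ on $S^d$, with integration given by $\frac1{d!}\int_{S^d}$. Put
\[ D(\gamma)=\tfrac{1}{(d-1)!}[\gamma,1,\dots,1],\qquad f=D(F). \]
Since $F^2=0$, we have
\begin{equation}\label{munu} m!\,n!\,\mu_{m,n}=[\underbrace{\pt,\dots,\pt}_m,\underbrace{F,\dots,F}_n],\qquad n!\,\nu_{m,n}=f^n. \end{equation}

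For $d=1$ set $\delta=0$. For $d=2$ let $\delta=\frac12\Fp_{-2}(1)v_\varnothing$, so that $\delta\cdot A=-1$. The blow-up of $S\times S$ along the diagonal $\Delta_S$ is a double cover of $\Hilb^2(S)$. Let $\varepsilon$ be its exceptional divisor. Pullback to the cover is injective, and
\begin{equation}\label{model}
[\gamma,\gamma']\mapsto\gamma\otimes\gamma'+\gamma'\otimes\gamma,\qquad
\{(2,\gamma)\}\mapsto\varepsilon\,(\gamma\otimes1),\qquad \varepsilon^2=-[\Delta_S],
\end{equation}
where the last equality uses $c_1(S)=0$. Let $\xi_j,\xi^j$ be dual bases of $H^2(S)$. The class $\sum_jD(\xi_j)D(\xi^j)$ pulls back to
\[ 22(\pt\otimes1+1\otimes\pt)+2\sum_j\xi_j\otimes\xi^j=20(\pt\otimes1+1\otimes\pt)+2[\Delta_S]. \]
Therefore
\begin{equation}\label{twenty} 20\,D(\pt)=\sum_jD(\xi_j)D(\xi^j)+2\delta^2. \end{equation}
By \eqref{model} and \eqref{twenty}, products of divisor classes span $H^4(\Hilb^2(S))$.

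The Beauville-Bogomolov form on $H^2(\Hilb^2(S))$ is given by
\[ (D(\gamma),D(\gamma'))=\gamma\cdot\gamma',\qquad (D(\gamma),\delta)=0,\qquad(\delta,\delta)=-2. \]
For $x\in H^2$ define $\widehat x\in H^6$ by $\int\widehat x\,z=(x,z)$. From \eqref{model} we get $f^2=[F,F]$, $\widehat f=[\pt,F]$, and the Fujiki relation
\begin{equation}\label{fujiki}
x\,z\,z'=(x,z)\,\widehat{z'}+(x,z')\,\widehat z+(z,z')\,\widehat x\qquad(x,z,z'\in H^2).
\end{equation}

\subsection{Generating series}
Define
\[ \langle\mu^1,\dots,\mu^k\,|\,I\rangle_\beta
=(-1)^d(-iu)^{2d+\sum_j(l(\mu^j)-d)}\sum_{g\in\BZ}\langle\mu^1,\dots,\mu^k\,|\,I\rangle^\bullet_{g,(\beta,d)}\,u^{2g-2} \]
and extend multilinearly to $H^*(\Hilb^d(S))$. If all parts equal $1$, the prefactor is $u^{2d}$. The subscript $0$ means $\beta=0$, and a bracket without subscript means
\[ \langle\,\cdots\rangle=\sum_{h\geq0}\langle\,\cdots\rangle_{\beta_h}\,q^{h-1}\in\BC((u))((q)). \]
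Let $\deg I=\sum_j(k_j+\deg\alpha_j)$. For dimension reasons a bracket vanishes unless
\begin{equation}\label{dim}
\sum_j\deg\mu^j+\deg I=\begin{cases}2d&\text{if }\beta=0,\\2d+1&\text{if }\beta\neq0.\end{cases}
\end{equation}
We define classes $\sC_0(I)$ and $\sC(I)$ on $\Hilb^d(S)$, with series as coefficients, by
\[ \langle a\,|\,I\rangle_0=\int a\,\sC_0(I),\qquad\langle a\,|\,I\rangle=\int a\,\sC(I). \]
By \eqref{dim}, the degree of $\sC(I)$ is $\deg I-1$.

\subsection{Standard formulas}\label{sec_tools}
We use the degeneration formula \cite{Li}, virtual localization \cite{GP,GV} and the rubber calculus \cite[Section 1.5]{MP} in their usual reduced forms, see \cite{MPT,K3xE}. Degenerating $\p^1$, or localizing with respect to $\p^1$, leads to products of moduli spaces. Such a product contributes only if one factor carries all of $\beta$, since otherwise the obstruction theory has a second trivial quotient. That factor receives its reduced class and the other factors their ordinary classes.

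Suppose $\p^1$ breaks into two components, which receive the relative conditions and descendents $X$ and $Y$. The gluing factor for $\eta$ is $\Fz(\eta)u^{2l(\eta)}$. Our prefactors turn it into the coefficient in \eqref{dual}, so
\begin{equation}\label{degen}
\langle X,Y\rangle=\sum_\eta\Big(\langle X,\eta\rangle\,\langle\eta^*,Y\rangle_0+\langle X,\eta\rangle_0\,\langle\eta^*,Y\rangle\Big).
\end{equation}
If $Y=I$ consists of descendents only, this reads
\begin{equation}\label{cap}
\langle X\,|\,I\rangle=\langle X,\sC_0(I)\rangle+\langle X,\sC(I)\rangle_0.
\end{equation}

\subsection{The class $\beta=0$}
Consider connected genus $g$ maps which are constant in the $S$ direction. The target may be $S$, a relative $S\times\p^1$, or the rubber. The moduli space is a product $M\times S$, and Mumford's relation gives $e(\BE^\vee\otimes T_S)=c_2(S)^g$, where $\BE$ is the Hodge bundle. Hence the virtual class is
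\begin{equation}\label{const} [M]^{\mathrm{vir}}\times\big(c_2(S)^g\cap[S]\big). \end{equation}
We call $F$ and $\pt$ the \emph{vertical} classes. The product of a vertical class with a vertical class, or with $c_2(S)$, is zero. Thus:
\begin{itemize}
\item[($*$)] \emph{A connected component with $\beta=0$ that carries a vertical class contributes only if it has genus $0$ and carries no second vertical class.}
\end{itemize}

\begin{lemma}\label{lem_zero}
For all $d$ we have
\[ \textup{(a)}\ \ \langle a,b\rangle_0=\int ab,\qquad\quad
\textup{(b)}\ \ \sC_0\Big(\prod_j\tau_0(\alpha_j\omega)\Big)=\prod_jD(\alpha_j). \]
For $d\leq2$ we have
\[ \textup{(c)}\ \ \sC_0(\tau_1(\omega))=-iu\,\delta,\qquad\quad
\textup{(d)}\ \ \langle a,b,c\rangle_0=\int abc. \]
\end{lemma}
\begin{proof}
By \eqref{const}, a connected component of genus $g$ and degree $e$ contributes an integral over $S$ times an invariant of $\p^1$ relative to $k$ points. Suppose it has $l$ relative markings in all, and carries $s$ cotangent classes. The invariant of $\p^1$ vanishes unless
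\[ 2g-2+(2-k)e+l=s. \]
In our cases this forces $g=0$ and leaves the following covers. We list their invariants for ordered relative markings.
\begin{itemize}
\item $k=2$, $s=0$: the totally ramified cover, with invariant $1/e$.
\item $k=1$, $s=0$: the identity, with invariant $1$.
\item $k=1$, $s=1$: a double cover, with $\langle(2)\,|\,\tau_1(\omega)\rangle^{\p^1}=1/2$, see \cite{OkP}.
\item $k=3$, $s=0$, $e\leq2$: the identity, and the double cover with profiles $(2),(2),(1,1)$, each with invariant $1$.
\end{itemize}
Part (a) now follows from \eqref{dual}. In (b), both sides pair to zero with a partition that has a part larger than $1$. Both pair with $[\gamma_1,\dots,\gamma_d]$ to the sum, over all ways of distributing the $\alpha_j$ among the $d$ sheets, of the product of the integrals over $S$. Parts (c) and (d) are immediate for $d=1$. For $d=2$ the double covers give
\[ \langle\{(2,\gamma)\}\,|\,\tau_1(\omega)\rangle_0=\frac{iu}{2}\int_S\gamma,\qquad
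\langle\{(2,\alpha)\},\{(2,\alpha')\},[\gamma,\gamma']\rangle_0=-\int_S\alpha\alpha'\gamma\gamma'. \]
The bracket of three classes $[\,\cdot\,,\cdot\,]$ is the sum over the four ways of distributing the weights between two sheets. All other brackets in (c) and (d) vanish. These values agree with the integrals computed from \eqref{model}.
\end{proof}

\section{Vertical insertions}\label{sec_fact}
\subsection{Overview}
We show that invariants with only vertical insertions are products, with one factor for each insertion. We do this first on $S$ and then on $S\times\p^1$.

\subsection{Hodge integrals}
Let $\BE^\vee(t)=t^g-\lambda_1t^{g-1}+\dots+(-1)^g\lambda_g$. For a product $P$ of descendents on $S$, form the series of connected reduced invariants
\[ \langle\hodge\,P\rangle^S=\sum_{g,h\geq0}\langle\hodge\,P\rangle^S_{g,\beta_h}\,u^{2g-2}q^{h-1}. \]
The cases $k=0,1$ of \cite[Theorem 3]{MPT} state that
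\begin{equation}\label{KKV}
K:=\langle\hodge\rangle^S=\frac{1}{\Theta^2\Delta},\qquad
\langle\hodge\,\tau_0(\pt)\rangle^S=K\,\frac{D_q\Theta}{\Theta}.
\end{equation}
(The last factor appears there as $\sum_{r\geq1}q^r\sum_{e|r}\frac re(2\sin(eu/2))^2$.) Put
\[ \phi(P)=\langle\hodge\,P\rangle^S/K. \]
By the divisor equation and \eqref{KKV},
\begin{equation}\label{phi0} \phi(\tau_0(F))=1,\qquad\phi(\tau_0(\pt))=D_q\Theta/\Theta. \end{equation}

\begin{lemma}\label{lem_mult}
If $P$ and $P'$ are products of descendents of vertical classes, then $\phi(PP')=\phi(P)\phi(P')$.
\end{lemma}
\begin{proof}
Let $E$ be a nonsingular fiber, and degenerate $S$ to $S\cup_E(\p^1\times E)$. A vertical class can be specialized to either component. We send $P$ to $S$ and $P'$ to $\p^1\times E$. In the degeneration formula, $S/E$ has the reduced class and $(\p^1\times E)/E$ the ordinary one \cite[Section 6]{MPT}. Since $\beta_h\cdot E=1$, the two parts of the curve meet at a single node, so their genera add and $\hodge$ factors.

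Every curve in a class $B+h'F$ is the union of $B$ with components of fibers. A curve of degree $1$ over $\p^1$ in a bubble $\p^1\times E$ has horizontal component $\p^1\times\{\text{point}\}$. The relative evaluation map for $S/E$ is therefore constant, with value $B\cap E$, and only one K\"unneth component of the diagonal of $E$ contributes. We obtain
\[ \langle\hodge\,PP'\rangle^S=\mathsf a(P)\,\mathsf b(P'), \]
where $\mathsf a$ is a series of invariants of $S/E$ and $\mathsf b$ one of $(\p^1\times E)/E$. This also holds when $P$ or $P'$ is the empty product $1$. Hence $K=\mathsf a(1)\mathsf b(1)$, $\phi(P)=\mathsf a(P)/\mathsf a(1)$ and $\phi(P')=\mathsf b(P')/\mathsf b(1)$, and the lemma follows.
\end{proof}

\subsection{Localization}
For a vertical class $\gamma$ define
\[ \Phi_\gamma=\int_S\gamma\ +\ u^2\,\phi\Big(\frac{\gamma}{1-\psi}\Big),\qquad\frac{\gamma}{1-\psi}=\sum_{k\geq0}\tau_k(\gamma). \]

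\begin{prop}\label{prop_prod}
Let $r\geq1$, and let $\gamma_1,\dots,\gamma_d,\alpha_1,\dots,\alpha_r$ be vertical classes of total degree $2d$. Then
\[ \big\langle[\gamma_1,\dots,\gamma_d],\,D(\alpha_1)\cdots D(\alpha_r),\,f\big\rangle
=K\prod_{j=1}^d\Phi_{\gamma_j}\prod_{j=1}^r\phi(\tau_0(\alpha_j)). \]
\end{prop}
\begin{proof}
Put $a=[\gamma_1,\dots,\gamma_d]$, $I=\prod_j\tau_0(\alpha_j\omega)$ and $I'=\tau_0(F\omega)$.

\medskip\noindent\textbf{Step 1.} Degenerating $I$ and $I'$ onto separate components gives
\[ \langle a\,|\,II'\rangle=\langle a,\sC_0(I),\sC_0(I')\rangle+\langle a,\sC(I),\sC_0(I')\rangle_0+\langle a,\sC_0(I),\sC(I')\rangle_0. \]
By Lemma~\ref{lem_zero}(b), the first term is the bracket we want. In each of the other two terms, every connected component carries a vertical class from $a$. Some component carries a second one, from $\sC_0(I')$ or from $\sC_0(I)$; here we use $r\geq1$. These terms vanish by ($*$). It remains to compute $\langle a\,|\,II'\rangle$.

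\medskip\noindent\textbf{Step 2.} Put the relative fiber over $\infty$, let $\BC^*$ act on $\p^1$ with tangent weight $t$ at $0$, and lift $\omega$ to the class of $0$. A fixed map consists of vertices, edges, and possibly a map to the rubber over $\infty$. The vertices are connected maps to $S_0$, and in a contributing locus they carry all interior markings. The edges are totally ramified covers of lines $\{\text{point}\}\times\p^1$.

Consider a vertex of genus $g$ with $s$ interior markings and $l$ edges of degrees $e_1,\dots,e_l$. Apart from classes pulled back from $S$, the vertex and its edges contribute
\begin{equation}\label{vertex}
t^{s+l-1}\,\BE^\vee(t)\prod_{j=1}^l\frac{t^{-e_j}}{t/e_j-\psi_j}
\end{equation}
times a constant, which is $1$ if all $e_j=1$. Unstable vertices are covered by the usual conventions, in which $\overline M_{0,n}$ has dimension $n-3$ also for $n=1,2$. The rubber contributes a constant multiple of $1/(-t-\Psi)$, where $\Psi$ is the cotangent class of the target \cite{GV}. The invariant is the coefficient of $t^0$ in the sum over the fixed loci. We claim that loci with a rubber part do not contribute.

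Suppose the rubber carries $\beta_h$. Then every vertex has $\beta=0$, and so has $l\geq1$. By \eqref{const}, we integrate \eqref{vertex} over $\overline M_{g,l+s}$ and get a multiple of $t^{2-2g-l-\sum e_j}$. This exponent is at most $0$. The rubber gives only negative powers of $t$, so there is no $t^0$ term.

Suppose the rubber has $\beta=0$. Each connected component of the rubber map meets $S_\infty$, and so carries some $\gamma_j$. By ($*$) it has genus $0$ and carries only one $\gamma_j$, hence has degree $1$. The rubber map is then a union of trivial cylinders, which stability forbids.

\medskip\noindent\textbf{Step 3.} Without rubber there are $d$ edges of degree $1$, labelled by the relative markings. One vertex carries $\beta_h$. Let $J\subset\{1,\dots,d\}$ be its set of edges. By ($*$), any other vertex has genus $0$, one edge and no interior marking. So an edge $j\notin J$ is a connected component by itself, and it contributes $u^{-2}\int_S\gamma_j$. By the degree assumption every contribution is independent of $t$, and we set $t=1$. With the prefactor $u^{2d}$ we get
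\[ \langle a\,|\,II'\rangle=\sum_Ju^{2|J|}\Big(\prod_{j\notin J}\int_S\gamma_j\Big)
\Big\langle\hodge\,\tau_0(F)\prod_{j\in J}\frac{\gamma_j}{1-\psi_j}\prod_{j=1}^r\tau_0(\alpha_j)\Big\rangle^S. \]
By Lemma~\ref{lem_mult} and \eqref{phi0}, this is the expansion of the stated product.
\end{proof}

\section{Relations}\label{sec_rel}
\subsection{Overview}
The three-point bracket obeys the same unit, WDVV and divisor equations as the reduced genus $0$ theory of the Hilbert scheme. We prove these equations and then solve them for $d=2$.

\subsection{The three equations}
Define commuting operators on $\BC((u))((q))$ by
\[ L_{D(\gamma)}=\gamma\cdot B+(\gamma\cdot F)(D_q+1)\quad\text{for }\gamma\in H^2(S),\qquad L_\delta=i\,\partial_u. \]
Thus $L_{D(\gamma)}$ multiplies the coefficient of $q^{h-1}$ by $\gamma\cdot\beta_h$, and $L_f=1$. Put
\[ Z(a,b)=\langle a,b,f\rangle. \]

\begin{prop}\label{prop_rel}
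Let $a,b,c,c'\in H^*(\Hilb^d(S))$. Equation \textup{(i)} holds for all $d$, and equations \textup{(ii)} and \textup{(iii)} hold for $d\leq2$.
\begin{enumerate}
\item[(i)] $\langle a,b,1\rangle=0$.
\item[(ii)] $\langle a,b,cc'\rangle+\langle ab,c,c'\rangle=\langle a,c',bc\rangle+\langle ac',b,c\rangle$.
\item[(iii)] $\langle a,b,D(\gamma)\rangle=L_{D(\gamma)}Z(a,b)$ for $\gamma\in H^2(S)$, and $\langle a,b,\delta\rangle=L_\delta Z(a,b)$.
\end{enumerate}
\end{prop}
\noindent For $d=1$, where $\delta=0$, the last equation says that $Z(a,b)$ does not depend on $u$.

\begin{proof}
(i) By \eqref{degen} and Lemma~\ref{lem_zero}(a) we have $\langle a,b\rangle=2\langle a,b\rangle$, so $\langle a,b\rangle=0$. Now apply \eqref{cap} with empty $I$. Here $\sC_0(I)=1$, and $\sC(I)=0$ because it has degree $-1$. Hence $\langle a,b,1\rangle=\langle a,b\rangle=0$.

(ii) By \eqref{degen} and Lemma~\ref{lem_zero}(d), both sides equal $\langle a,b,c,c'\rangle$.

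(iii) Let $x$ stand for $D(\gamma)$ or $\delta$, and put $T_{D(\gamma)}=\tau_0(\gamma\omega)$ and $T_\delta=\frac iu\tau_1(\omega)$. Lemma~\ref{lem_zero} gives $\sC_0(T_x)=x$. The class $\sC(T_x)$ has degree $0$, so it is a scalar series $c_x$.

Let $\langle a,b\rangle^\sim$ be the series of rubber invariants, with the same prefactor as $\langle a,b\rangle$. The condition $\omega$ at an interior marking rigidifies the rubber, so $\langle a,b\,|\,\tau_k(\alpha\omega)\rangle$ is the rubber series with the insertion $\tau_k(\alpha)$. On the rubber, the divisor equation removes $\tau_0(\gamma)$ with the factor $\gamma\cdot\beta_h$. For partitions $a$ and $b$, the dilaton equation removes $\tau_1(1)$ with the factor $2g-2+l(a)+l(b)$, which is the exponent of $u$ in the genus $g$ term. In both cases $\langle a,b\,|\,T_x\rangle=L_x\langle a,b\rangle^\sim$. By \eqref{cap} and Lemma~\ref{lem_zero}(d),
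\[ L_x\langle a,b\rangle^\sim=\langle a,b,x\rangle+c_x\int ab. \]
Take $a=1$ and $b=o$, the point class of $\Hilb^d(S)$. By (i) we get $c_x=L_x\langle1,o\rangle^\sim$. Therefore
\[ \langle a,b,x\rangle=L_x\Big(\langle a,b\rangle^\sim-\langle1,o\rangle^\sim\int ab\Big). \]
The case $x=f$ shows that the expression in parentheses is $Z(a,b)$.
\end{proof}

\subsection{The solution in degree $2$}
Let $d=2$, and let $R$ be the polynomial ring $\BC[D_q,L_\delta]$. We extend $x\mapsto L_x$ to a linear map $H^2(\Hilb^2(S))\to R$. The next statement is purely algebraic.

\begin{prop}\label{prop_solve}
Let $\langle\,\cdot\,,\cdot\,,\cdot\,\rangle$ be a symmetric trilinear form on $H^*(\Hilb^2(S))$ with values in an $R$-module. Assume that it vanishes outside total degree $5$ and satisfies \textup{(i)--(iii)}, where $Z(a,b)=\langle a,b,f\rangle$. Put
\[ U=Z(f^2,f^2),\qquad V=Z(\widehat f,f). \]
Then for all $x,x',z,z'\in H^2$,
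\begin{align}
Z(\widehat x,z)&=L_xL_z\,V,\label{Z31}\\
Z(xx',zz')&=L_xL_{x'}L_zL_{z'}\,U+\big((x,z)L_{x'}L_{z'}+(x,z')L_{x'}L_z\label{Z22}\\
&\hspace{3.6cm}+(x',z)L_xL_{z'}+(x',z')L_xL_z\big)V.\notag
\end{align}
Every value $\langle a,b,c\rangle$ is an $R$-linear combination of $U$ and $V$, with coefficients that depend only on $a,b,c$.
\end{prop}
\begin{proof}
Extend scalars to $R$. Call $x\in H^2\otimes R$ \emph{orthogonal} if $L_x=0$. Every $x$ is the sum of the orthogonal class $x-L_xf$ and a multiple of $f$. Let $x$ be orthogonal, and take $b=x$ and $c'=f$ in (ii). Two of the four terms vanish by (iii), and we are left with
\begin{equation}\label{move} Z(ax,c)=Z(a,xc). \end{equation}

By (iii) we have $Z(\widehat x,z)=L_zZ(\widehat x,f)$. So \eqref{Z31} follows if $Z(\widehat x,f)=0$ for orthogonal $x$. Choose $\alpha\in H^2(S)$ with $\alpha\cdot B=\alpha\cdot F=0$ and $\alpha\cdot\alpha=1$. The class $v=D(\alpha)$ is orthogonal. By (i), \eqref{move} and \eqref{fujiki},
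\[ 0=Z(1,xv^2f)=Z(xv^2,f)=Z(\widehat x,f)+2(x,v)\,Z(\widehat v,f). \]
The case $x=v$ gives $Z(\widehat v,f)=0$, and hence $Z(\widehat x,f)=0$.

Both sides of \eqref{Z22} are multilinear. Both are unchanged if we exchange $x$ with $x'$, or the pair $x,x'$ with the pair $z,z'$. So it suffices to treat two cases. If all four classes equal $f$, both sides are $U$, because $(f,f)=0$. If $x$ is orthogonal, then \eqref{move}, \eqref{fujiki} and \eqref{Z31} give
\[ Z(xx',zz')=Z(x',xzz')=L_{x'}\big((x,z)L_{z'}+(x,z')L_z\big)V, \]
which is \eqref{Z22}.

Finally, among three classes of total degree $5$, one has degree at most $1$. By (i) and (iii), the form is thus determined by $Z$ on $H^6\otimes H^2$ and $H^4\otimes H^4$. The classes $\widehat x$ span $H^6$, and the products $xx'$ span $H^4$.
\end{proof}

\section{Calculations in degrees $1$ and $2$}\label{sec_calc}
\subsection{The series $\Phi_F$}
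Let $d=1$. By Proposition~\ref{prop_prod},
\[ Z(F,F)=K\Phi_F=u^2\Big\langle\hodge\,\frac{F}{1-\psi}\Big\rangle^S. \]
By Proposition~\ref{prop_rel}(iii) this series does not depend on $u$, so it equals its genus $0$ term $\sum_h\langle\tau_0(F)\rangle^S_{0,\beta_h}q^{h-1}$. By the divisor equation, that term is the coefficient of $u^{-2}$ in $K$. From \eqref{KKV} we conclude
\begin{equation}\label{PhiF} Z(F,F)=\frac1\Delta,\qquad\Phi_F=\Theta^2. \end{equation}

\subsection{The series $\Phi_\pt$}
Let $d=2$, and put $W=Z(f^2,D(\pt))$. Recall that $f^2=[F,F]$ and $\widehat f=[\pt,F]$. Proposition~\ref{prop_prod}, with \eqref{KKV}, \eqref{phi0} and \eqref{PhiF}, gives
\begin{equation}\label{UVW}
U=\frac{\Theta^2}{\Delta},\qquad V=\frac{\Phi_\pt}{\Delta},\qquad W=\frac{\Theta\,D_q\Theta}{\Delta}.
\end{equation}
On the other hand, the case $z=z'=f$ of \eqref{Z22} is
\[ Z(xx',f^2)=L_xL_{x'}U+2\big((x,f)L_{x'}+(x',f)L_x\big)V. \]
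We apply this to the right hand side of \eqref{twenty}. Since $\beta_h^2=2(h-1)$, we have
\[ \sum_jL_{D(\xi_j)}L_{D(\xi^j)}=2D_q,\qquad\sum_j(\xi_j\cdot F)\,L_{D(\xi^j)}=L_f=1. \]
Moreover $L_\delta^2=-\partial_u^2$ and $(\delta,f)=0$. The result is equation \eqref{key}:
\[ 20\,W=2\,(D_q-\partial_u^2)\,U+4\,V. \]
Insert \eqref{UVW} and use $D_q\Delta=-24C_2\Delta$. This gives
\[ \Phi_\pt=4\Theta\,D_q\Theta-12C_2\Theta^2+(\partial_u\Theta)^2+\Theta\,\partial_u^2\Theta. \]
By the Jacobi triple product,
\[ \Delta^{1/8}\Theta=\sum_{k\in\BZ}(-1)^kq^{(k+1/2)^2/2}\sin\big((k+\tfrac12)u\big). \]
This series is annihilated by $\partial_u^2+2D_q$, so $2D_q\Theta-6C_2\Theta=-\partial_u^2\Theta$. Therefore
\begin{equation}\label{Phip} \Phi_\pt=(\partial_u\Theta)^2-\Theta\,\partial_u^2\Theta=\bG. \end{equation}

\subsection{Proof of Theorem~\ref{thm_eval}}
The series in the theorem is $\langle\mu_{m,n},\nu_{m,n},f\rangle$. For $n>0$, by \eqref{munu} and Proposition~\ref{prop_prod}, it equals
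\[ \frac{1}{m!\,(n!)^2}\,K\,\Phi_\pt^m\,\Phi_F^n. \]
Now substitute \eqref{KKV}, \eqref{PhiF} and \eqref{Phip}. For $n=0$ the class $\nu_{m,0}$ is the unit, and the series vanishes by Proposition~\ref{prop_rel}(i). \qed

\subsection{Proof of Theorem~\ref{thm_corr}}
If $\beta^2<-2$, then $\beta$ deforms to a class which is not effective, and both sides vanish. Otherwise, by deformation invariance, we may take $S$ elliptic and $\beta=\beta_h$. We must show that
\[ \langle a,b,c\rangle^{\Hilb}=\sum_{h\geq0}\sum_{k\in\BZ}\langle a,b,c\rangle^{\Hilb^d(S)}_{0,\beta_h+kA}\,y^kq^{h-1} \]
becomes $\langle a,b,c\rangle$ under $y=-e^{iu}$. Both forms vanish outside total degree $2d+1$.

Let $d=1$. Both forms vanish if an entry is the unit. On three divisor classes both equal $L_aL_bL_c(1/\Delta)$. On one side this follows from (iii) and \eqref{PhiF}, and on the other from the divisor equation and the genus $0$ part of \eqref{KKV}.

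Let $d=2$, and let $L_\delta$ act on series in $y$ as $-y\,\partial_y$. Since $\delta\cdot A=-1$, the form $\langle\,\cdot\,,\cdot\,,\cdot\,\rangle^{\Hilb}$ satisfies (iii) by the divisor equation. It satisfies (i) by the fundamental class axiom, and (ii) is the reduced WDVV equation \cite[Appendix A]{HilbK3}. So Proposition~\ref{prop_solve} applies to it. By the divisor equation, its series $U$ and $V$ are the generating series of the invariants $\langle[F,F],[F,F]\rangle$ and $\langle[\pt,F]\rangle$ of $\Hilb^2(S)$. Theorems 1 and 2 of \cite{HilbK3} evaluate them: under $y=-e^{iu}$,
\begin{equation}\label{hilb_input}
U^{\Hilb}=\frac{\Theta^2}{\Delta},\qquad V^{\Hilb}=\frac{\bG}{\Delta}.
\end{equation}
These are the values found in \eqref{UVW} and \eqref{Phip}. Their $q$-coefficients are Laurent polynomials in $y$, and the substitution carries $-y\,\partial_y$ to $i\,\partial_u$. By the last statement of Proposition~\ref{prop_solve}, the two forms agree. \qed

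\medskip\noindent\textbf{Remarks.} (a) Lemma~\ref{lem_mult}, \eqref{PhiF} and \eqref{Phip} also give the Hodge integrals of \cite[Theorem 6]{O}: for all $m,n\geq0$,
\[ \Big\langle\hodge\prod_{j=1}^m\frac{\pt}{1-\psi_j}\prod_{j=m+1}^{m+n}\frac{F}{1-\psi_j}\Big\rangle^S
=\frac{(\bG-1)^m\,\Theta^{2n}}{u^{2m+2n}\,\Theta^2\Delta}. \]

\noindent(b) Formulas \eqref{Z31} and \eqref{Z22}, together with (iii), write every degree $2$ three-point series of $S\times\p^1$ as a combination of derivatives of $\Theta^2/\Delta$ and $\bG/\Delta$. This solution, like Theorem~\ref{thm_eval}, uses no Gromov-Witten invariant of the Hilbert scheme.

\end{document}
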